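\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{tablecap}[theorem]{Table}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\hat{\Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Conductor distributions of elliptic curves by an elementary sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cowan's theorem on the distribution of $N/H$, where $N$ is the conductor of a rational elliptic curve of naive height at most $H$. The proof needs only Tate's algorithm, Ogg's formula, and Chebyshev's upper bound for the number of primes.

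It also removes the theorem's lower bound on $N/H$, and improves the error term from $(\log H)^{-1+\varepsilon}$ to $(\log H)^{-1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The height of an elliptic curve can be read off from its equation, whereas its conductor depends on how the discriminant factors. Cowan \cite{Cow} determined how the two compare in the following families of curves $E_{a,b} : y^2 = x^3 + ax + b$. Write $\Delta \coloneqq -16(4a^3 + 27b^2)$, and call $(a,b)$ \emph{primitive at $p$} unless $p^4 \mid a$ and $p^6 \mid b$.

\begin{definition}\label{def:families}
Let $B(H) \coloneqq \{(a,b) \in \Z^2 : |a| \leq H^{1/3},\ |b| \leq H^{1/2}\}$, and fix integers $r,t$ with $3 \nmid r$ and $2 \nmid t$. Set
\begin{align*}
\cF(H) &\coloneqq \{E_{a,b} : (a,b) \in B(H),\ \Delta \neq 0,\ (a,b) \text{ is primitive at every prime}\},\\
\cF_6(H) &\coloneqq \{E_{a,b} \in \cF(H) : (a,b) \equiv (r,t) \bmod 6\}.
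\end{align*}
\end{definition}

The distribution of the conductor $N = N_E$ is built from one density at each place of $\Q$. We start with the real place.

\begin{definition}\label{def:V}
Let $F_\Delta(\lambda)$ be one quarter of the area of $\{(\alpha,\beta) \in [-1,1]^2 : -16(4\alpha^3 + 27\beta^2) < \lambda\}$. For $0 \leq \lambda_0 < \lambda_1$, set
\[
V(\lambda_0,\lambda_1) \coloneqq F_\Delta(\lambda_1) - F_\Delta(\lambda_0) + F_\Delta(-\lambda_0) - F_\Delta(-\lambda_1).
\]
This is the proportion of the square on which $\lambda_0 < |\Delta| < \lambda_1$.
\end{definition}

For a Weierstrass equation over $\Z_p$ with discriminant $\Delta \neq 0$ and conductor exponent $f_p$, put $k_p \coloneqq v_p(\Delta) - f_p \geq 0$. An equation over $\Z$ then has $|\Delta|/N = \prod_p p^{k_p}$.

\begin{definition}\label{def:rho}
For a prime $p$ and an integer $n \geq 1$, let $\rho(p,n)$ be the Haar measure of the set of $(a,b) \in \Z_p^2$ which are primitive at $p$ and have $\Delta \neq 0$ and $k_p = v_p(n)$.
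\end{definition}

Equivalently, $\rho(p,n)$ is the natural density of such pairs in $\Z^2$ (Remark~\ref{rem:conventions}). Its values are listed in Table~\ref{table:rho}. We verify them in Proposition~\ref{prop:table}, although the proof of the main theorem does not use them.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||l|l|l|}
\hline
$k = v_p(n)$ & $p \geq 5$ & $p = 2$ & $p = 3$\\
\hline\hline
$0$ & $1 - u^2$ & $2^{-1}$ & $8 \cdot 3^{-2}$\\
$1, 2$ & $u^{k+1}(1-u)$ & $2^{-k-1}$ & $2 \cdot 3^{-k-2}$\\
$3$ & $u^4(1-u)^2$ & $0$ & $0$\\
$4$ & $u^5(1-u)(2-u)$ & $2^{-4}$ & $2 \cdot 3^{-5}$\\
$5, 9, 10, 11$ & $2u^{k+1}(1-u)^2$ & $2^{-k-1}$ & $4 \cdot 3^{-k-2}$\\
$6, 7, 8$ & $u^{k+1}(1-u)(3-2u)$ & $3 \cdot 2^{-k-1}$ & $10 \cdot 3^{-k-2}$\\
$12$ & $2u^{13}(1-u)^2$ & $21 \cdot 2^{-13}$ & $148 \cdot 3^{-14}$\\
$\geq 13$ & $2u^{k+1}(1-u)^2$ & $5 \cdot 2^{-k-1}$ & $40 \cdot 3^{-k-2}$\\
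\hline
\end{tabular}
\end{center}
\begin{tablecap}\label{table:rho}
The densities $\rho(p,n)$, with $u = 1/p$.
\end{tablecap}

\begin{definition}\label{def:rho6}
Let $\rho_6(2,n)$ be $\frac12, \frac14, \frac14$ when $v_2(n) = 0, 1, 2$ respectively, and $0$ otherwise. Let $\rho_6(3,n)$ be $1$ when $3 \nmid n$, and $0$ otherwise. For $p \geq 5$, let $\rho_6(p,n) \coloneqq \rho(p,n)$.
\end{definition}

Finally, write $\zeta^{(6)}(s) \coloneqq (1 - 2^{-s})(1 - 3^{-s})\zeta(s)$.

\begin{theorem}[Conductor distribution]\label{thm:main}
For all $H \geq 9$ and all $0 \leq \lambda_0 < \lambda_1$,
\[
\frac{\#\{E \in \cF(H) : \lambda_0 < N_E/H < \lambda_1\}}{\#\cF(H)}
= \frac{\zeta(10)}{\zeta(2)} \sum_{n=1}^\infty V(n\lambda_0, n\lambda_1) \prod_p \frac{\rho(p,n)}{1 - p^{-2}} + O\!\left(\frac{1}{\log H}\right)
\]
and
\begin{multline*}
\frac{\#\{E \in \cF_6(H) : \lambda_0 < N_E/H < \lambda_1\}}{\#\cF_6(H)}\\
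= \frac{\zeta^{(6)}(10)}{\zeta^{(6)}(2)} \sum_{n=1}^\infty V(n\lambda_0, n\lambda_1)\, \rho_6(2,n)\rho_6(3,n) \prod_{p \geq 5} \frac{\rho_6(p,n)}{1 - p^{-2}} + O\!\left(\frac{1}{\log H}\right).
\end{multline*}
The implied constants are absolute.
\end{theorem}

Cowan \cite[Thm.~1.7]{Cow} proved these formulas for $\lambda_0 > 4464/\log H$, with error term $O((\log H)^{-1+\varepsilon})$. That proof, the only earlier one we know of, tabulates the least modulus detecting each reduction type \cite[Tables 4.1--4.3]{Cow}. It then bounds the number of curves with $|\Delta|/N$ large in two ranges. The second range \cite[Lemma 5.9]{Cow} relies on the Duke--Kowalski bound for the number of curves of bounded conductor \cite{DK}, and on an estimate that Shankar, Shankar, and Wang \cite{SSW} obtain by counting orbits of binary quartic forms. More recently, Jeong, Oh, and Park \cite{JOP} applied M\"obius inversion to the same ratio $|\Delta|/N$ in order to count all curves by conductor. They use Vojta's truncated height inequality, together with Cowan's tables at $2$ and $3$.

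Our contribution is to show that Theorem~\ref{thm:main} needs none of these inputs. Both ranges are covered by one elementary estimate, which comes from the fact that $\Delta$ is quadratic in $b$. The tables of moduli are replaced by a crude bound valid at every prime. The techniques themselves are known, and Section~\ref{sec:outline} gives their sources.

Since $\lambda_0 = 0$ is now allowed, we also recover \cite[Thm.~1.10]{Cow} for smaller $\lambda$. We do not treat the separate bound \cite[Thm.~1.9]{Cow}, which concerns conductors smaller than $H$ by a power of $H$.

\begin{corollary}[Small conductors]\label{cor:small}
For large $H$ and $(\log H)^{-6/5} \leq \lambda \leq 1$, the proportion of curves in $\cF(H)$, or in $\cF_6(H)$, with $N_E < \lambda H$ is $\asymp \lambda^{5/6}$.
\end{corollary}

\section{Outline}\label{sec:outline}

A curve with $|\Delta|/N = n$ satisfies $\lambda_0 < N/H < \lambda_1$ exactly when $n\lambda_0 < |\Delta|/H < n\lambda_1$. If $|\Delta|/N$ and primitivity were periodic in $(a,b)$ with a small period, Theorem~\ref{thm:main} would therefore be a count of lattice points in plane regions (Lemma~\ref{lem:lattice}).

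We show that they are periodic, with period at most $H^{1/4}$, away from a set $\cE$ of exceptional pairs. Take $z \asymp \log H$. A pair is exceptional if $\Delta$ is divisible by a high power of a prime $p \leq z$, or by the square of a prime $p > z$. For any other pair, the primes above $z$ contribute nothing to $|\Delta|/N$, and Tate's algorithm finds the contribution of the remaining primes from a congruence class (Lemma~\ref{lem:tate}). The exceptional pairs make up a proportion $O(1/\log H)$ both of $B(H)$ and of $\Zh^2 = \prod_p \Z_p^2$ (Lemma~\ref{lem:tail}). They can thus be discarded from both sides of the theorem.

Sorting curves by $|\Delta|/N$ goes back to Watkins \cite{Wat}, who built on Brumer and McGuinness \cite{BM}. The lattice point count, and the use of one modulus for all primes up to a multiple of $\log H$, are as in \cite{Cow}. Passing between integer points and Haar measure by a tail bound is the usual form of Ekedahl's sieve; see Poonen and Stoll \cite{PS}. Lemma~\ref{lem:tate} is a variant of \cite[Prop.~2.3]{CS}. The treatment of large primes in Lemma~\ref{lem:tail} is the classical squarefree sieve for a quadratic polynomial. It has been applied to discriminants of elliptic curves in \cite[\S 4]{CS}, \cite[\S 5]{BSW}, and \cite{ALOSV}; see also \cite[\S 3.5]{BS}.

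\section{Discriminant distributions in residue classes}\label{sec:disc}

\begin{lemma}\label{lem:lattice}
Let $q \leq H^{1/3}$ be a positive integer and let $0 \leq \lambda_0 < \lambda_1$. In each residue class of $\Z^2$ modulo $q$, the number of points of $B(H)$ with $\lambda_0 < |\Delta|/H < \lambda_1$ is
\[
\frac{4H^{5/6}}{q^2}\, V(\lambda_0,\lambda_1) + O\!\left(\frac{H^{1/2}}{q}\right),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
The inequalities cut out a region of area $4H^{5/6}V(\lambda_0,\lambda_1)$ in the real rectangle $|a| \leq H^{1/3}$, $|b| \leq H^{1/2}$. Its boundary lies on the sides of the rectangle and on at most four level curves of $\Delta$. Each level curve consists of two monotone arcs, one with $b \geq 0$ and one with $b \leq 0$. Tile the plane by squares of side $q$ centred at the points of the residue class. A monotone arc in the rectangle meets $O(H^{1/2}/q)$ squares, and every square that misses the boundary lies wholly inside or wholly outside the region.
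\end{proof}

\section{Reduction types}\label{sec:local}

We use Tate's algorithm, with the steps numbered as in \cite[\S IV.9]{Sil}. We also use Ogg's formula \cite[\S IV.11]{Sil}: for a minimal equation, $k_p + 1$ is the number of components of its Kodaira type. The algorithm changes coordinates by \emph{translations} $(x,y) \mapsto (x + \xi,\, y + \sigma x + \eta)$ with $\xi, \sigma, \eta \in \Z_p$. Such a translation preserves $\Delta$, and takes $E_{a,b}$ to the Weierstrass equation with coefficients
\begin{equation}\label{eq:translate}
(a_1,a_2,a_3,a_4,a_6) = (2\sigma,\ \ 3\xi - \sigma^2,\ \ 2\eta,\ \ a + 3\xi^2 - 2\sigma\eta,\ \ b + a\xi + \xi^3 - \eta^2).
\end{equation}

\begin{lemma}\label{lem:tate}
Let $p$ be any prime, and let $W$ be a Weierstrass equation over $\Z_p$ with $v_p(\Delta) = d < \infty$. Every equation $W' \equiv W \bmod p^{d+6}$ has the same values of $v_p(\Delta)$ and $k_p$ as $W$.
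\end{lemma}

\begin{proof}
The two discriminants agree modulo $p^{d+1}$, so both have valuation $d$. Run Tate's algorithm on $W$, and apply each of its translations to $W'$ as well. This preserves the congruence between them.

Apart from the subprocedure in Step 7, the divisibilities arranged and the tests made in Steps 1--10 involve only the coefficients modulo $p^6$. The subprocedure, when it returns type $\mathrm{I}_m^*$, involves only the coefficients modulo $p^{m+4}$, and $m + 4 \leq d$ by Ogg's formula. For type $\mathrm{I}_m$ we have $m = d$. So if the algorithm stops for $W$ in Steps 1--10, then it stops for $W'$ with the same Kodaira type, and the values of $k_p$ agree.

Otherwise both equations reach Step 11, which replaces each $a_i$ by $a_i/p^i$. This lowers $d$ and both values of $k_p$ by $12$, and lowers the exponent in the congruence by at most $6$. The lemma follows by induction on $d$.
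\end{proof}

The next lemma accounts for Definition~\ref{def:rho6}.

\begin{lemma}\label{lem:six}
Let $p \in \{2,3\}$. Every $(a,b) \in \Z_p^2$ congruent to $(r,t)$ modulo $p$ is primitive at $p$ and has $\Delta \neq 0$. The proportion of these pairs with $k_p = v_p(n)$ is $\rho_6(p,n)$.
\end{lemma}

\begin{proof}
For $p = 3$ we have $3 \nmid a$, so $3 \nmid \Delta$ and $k_3 = 0$.

For $p = 2$ the coefficient $b$ is odd, so $v_2(\Delta) = 4$. Take $(\xi,\sigma,\eta) = (a,a,1)$ in \eqref{eq:translate}. All five coefficients become even, with
\[
a_3 = 2, \qquad a_4 = a(3a-1), \qquad a_6 = b - 1 + a^2 + a^3.
\]
For each $a$, half of the odd $b$ give $4 \nmid a_6$. Step 3 then returns type II, with $k_2 = 0$. For the other half, the standard quantities satisfy $b_8 \equiv -a_4^2$ and $b_6 \equiv 4 \bmod 8$. Steps 4 and 5 then return type III, with $k_2 = 1$, if $4 \nmid a_4$, and type IV, with $k_2 = 2$, if $4 \mid a_4$. The latter holds exactly when $a \equiv 0, 3 \bmod 4$, that is, for half of the $a$ of either parity.
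\end{proof}

The rest of this section identifies our densities with those of \cite{Cow}. It is not needed for the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:table}
The values of $\rho(p,n)$ are those in Table~\ref{table:rho}.
\end{proposition}

\begin{proof}
Let $u = 1/p$, and identify Weierstrass equations with points of $\Z_p^5$, ignoring the null set $\Delta = 0$. We use two results of Cremona and Sadek \cite[Props.~2.1, 2.2, 2.5]{CS}, valid for every $p$. First, the non-minimal equations form $p^6$ disjoint translates of the set $\{p^i \mid a_i \text{ for all } i\}$, which has measure $u^{16}$. Second, the minimal equations of each Kodaira type have the following measures, where $m \geq 1$.
\[
\begin{array}{c|cc|cccccccc}
\text{type} & \mathrm{I}_0 & \mathrm{I}_m & \mathrm{II} & \mathrm{III} & \mathrm{IV} & \mathrm{I}_0^* & \mathrm{I}_m^* & \mathrm{IV}^* & \mathrm{III}^* & \mathrm{II}^*\\
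\hline
k_p & 0 & m-1 & 0 & 1 & 2 & 4 & m+4 & 6 & 7 & 8\\
\text{measure}/(1-u) & 1 & (1-u)u^m & u^2 & u^3 & u^4 & u^5 & (1-u)u^{m+5} & u^7 & u^8 & u^9
\end{array}
\]
Let $s_k$ and $t_k$ be the total measures of the semistable types (first two columns) and of the additive types (other columns) with $k_p = k$. Let $w_k$ be the measure of all equations in $\Z_p^5$ with $k_p = k$, and $w_k'$ that of all pairs in $\Z_p^2$ with $k_p = k$. All four are $0$ for $k < 0$. Rescaling by $p$ adds $12$ to $k_p$, so
\begin{equation}\label{eq:rescale}
w_k - u^{10}w_{k-12} = s_k + t_k, \qquad w_k' - u^{10}w_{k-12}' = \rho(p,p^k).
\end{equation}

The map \eqref{eq:translate} is triangular in $(\sigma,\xi,\eta,a,b) \in \Z_p^5$. It is a bijection onto a set $Y$ of measure $|12|_p$, and it scales measure by this constant. Hence $w_k'$ is the proportion of $Y$ on which $k_p = k$. Let $Y_0 \coloneqq \{p \mid c_4,\ p \mid \Delta\}$ be the complement of the minimal semistable equations; it has measure $u^2$.
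\begin{itemize}
\item If $p \geq 5$, then $Y = \Z_p^5$, so $w_k' = w_k$.
\item If $p = 2$, then $Y = \{2 \mid a_1,\ 2 \mid a_3\} = Y_0$, so $w_k' = 4(w_k - s_k)$.
\item If $p = 3$, then $Y = \{3 \mid b_2\} = \{3 \mid c_4\}$. This consists of $Y_0$ and a set of measure $2/9$ on which $3 \nmid \Delta$, so $w_k' = 3(w_k - s_k) + \frac23 \one_{k=0}$.
\end{itemize}
Now \eqref{eq:rescale} gives
\[
\rho(p,p^k) =
\begin{cases}
s_k + t_k & \text{if } p \geq 5,\\
4(t_k + u^{10}s_{k-12}) & \text{if } p = 2,\\
3(t_k + u^{10}s_{k-12}) + \frac23(\one_{k=0} - u^{10}\one_{k=12}) & \text{if } p = 3.
\end{cases}
\]
Substituting the measures above yields Table~\ref{table:rho}.
\end{proof}

\begin{remark}\label{rem:conventions}
Since $f_p \leq 8$ \cite[Thm.~IV.10.4]{Sil}, Lemma~\ref{lem:tate} shows that the set in Definition~\ref{def:rho} is a union of residue classes modulo $p^{v_p(n)+14}$. Its Haar measure therefore equals its natural density. Primitivity is not mentioned in \cite[Def.~1.4]{Cow}, but it is imposed in the tables and proofs there, and we follow those. Table~\ref{table:rho} agrees with \cite[Table 1.5]{Cow} except at $\rho(3,3^5)$, which is misprinted there as $2 \cdot 3^{-7}$. The entry for type $\mathrm{I}_1^*$ in \cite[Table 4.3]{Cow} confirms the value $4 \cdot 3^{-7}$.
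\end{remark}

\section{Tail bounds}\label{sec:tail}

Let $\mu$ be the Haar probability measure on $\Zh^2 = \prod_p \Z_p^2$, and view $\Z^2$ as a subset of $\Zh^2$. Given $z \geq 3$, let $e_p$ be the least integer with $p^{e_p} \geq z^4$ when $p \leq z$, and let $e_p \coloneqq 2$ when $p > z$. Put
\[
\cE \coloneqq \{(a,b) \in \Zh^2 : p^{e_p} \mid \Delta \text{ for some prime } p\}, \qquad q \coloneqq \prod_{p \leq z} p^{e_p + 5}.
\]
Each factor of $q$ is at most $z^{10}$. Chebyshev's bound $\pi(x) \ll x/\log x$ thus gives $q \leq z^{10\pi(z)} \leq \exp(Cz)$ for an absolute constant $C$. From now on $H$ is large and
\[
z \coloneqq \frac{\log H}{4C}, \qquad \text{so that} \qquad q \leq H^{1/4}.
\]

\begin{lemma}\label{lem:tail}
We have $\mu(\cE) \ll 1/\log H$ and $\#(\cE \cap B(H)) \ll H^{5/6}/\log H$.
\end{lemma}

\begin{proof}
\emph{Primes $p \leq z$.} Fix $a \in \Z_p$. If $p^{e_p}$ divides the discriminants of both $(a,b)$ and $(a,b')$, then it divides their difference $432(b'-b)(b'+b)$. So $b'$ is within $p$-adic distance $\sqrt{432}\,p^{-e_p/2}$ of $b$ or of $-b$. The condition $p^{e_p} \mid \Delta$ therefore has measure $\ll p^{-e_p/2} \leq z^{-2}$, and the union of these conditions over $p \leq z$ has measure $\ll 1/z$.

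This union is made up of residue classes modulo $q$, each containing $\ll H^{5/6}/q^2$ points of $B(H)$. It therefore contains $\ll H^{5/6}/z$ points of $B(H)$. These include all the points with $\Delta = 0$.

\emph{Primes $p > z$.} Here $p \geq 5$. If $p^2 \mid \Delta$, then $p$ divides both of $a$ and $b$, or neither. In the second case, the congruence $27b^2 \equiv -4a^3 \bmod p^2$ leaves at most two classes of $b$ modulo $p^2$ for each $a$. So the condition $p^2 \mid \Delta$ has measure at most $3p^{-2}$, and these measures sum to $O(1/z)$.

By the same two cases, the number of points of $B(H)$ with $p^2 \mid \Delta$ is
\[
\ll \left(\frac{H^{1/3}}{p} + 1\right)\left(\frac{H^{1/2}}{p} + 1\right) + H^{1/3}\left(\frac{H^{1/2}}{p^2} + 1\right)
\ll \frac{H^{5/6}}{p^2} + \frac{H^{1/2}}{p} + H^{1/3}.
\]
The points not yet counted have $0 < |\Delta| \leq 496H$, so we need only sum over $z < p \leq \sqrt{496H}$. By Chebyshev's bound, the total is
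\[
\ll \frac{H^{5/6}}{z} + H^{1/2}\log H + H^{1/3}\,\pi\big(\sqrt{496H}\big) \ll \frac{H^{5/6}}{\log H}. \qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $H$ is large, and we treat the two families together. For $\cF$ let $U \coloneqq \Zh^2$, and for $\cF_6$ let $U \coloneqq (r,t) + 6\Zh^2$. For $n \geq 1$, let $A_n$ be the set of points of $U$ which, at every prime $p$, are primitive and have $\Delta \neq 0$ and $k_p = v_p(n)$. The sets $A_n$ are disjoint, and $A_n \cap B(H)$ parametrizes the curves of the family with $|\Delta|/N = n$. Each $A_n$ is a product of local sets, so Definition~\ref{def:rho} and Lemma~\ref{lem:six} give
\begin{equation}\label{eq:measure}
\mu(A_n) = \prod_p \rho(p,n) \quad \text{for } \cF, \qquad\qquad \mu(A_n) = \frac{1}{36}\prod_p \rho_6(p,n) \quad \text{for } \cF_6.
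\end{equation}

Let $R_n \coloneqq \{(a,b) \in B(H) : n\lambda_0 < |\Delta|/H < n\lambda_1\}$. The number of curves in the family with $\lambda_0 < N/H < \lambda_1$ is $\sum_n \#(A_n \cap R_n)$. We claim that
\begin{equation}\label{eq:claim}
\sum_{n \geq 1} \#(A_n \cap R_n) = 4H^{5/6} \sum_{n \geq 1} \mu(A_n)\, V(n\lambda_0, n\lambda_1) + O\!\left(\frac{H^{5/6}}{\log H}\right).
\end{equation}

Let $A_n'$ be the set of points of $U$ which, at every prime $p \leq z$, are primitive and have $p^{e_p} \nmid \Delta$, and which satisfy $\prod_{p \leq z} p^{k_p} = n$. These sets are also disjoint. They are unions of residue classes modulo $q$, by Lemma~\ref{lem:tate} and because $p^6 \mid q$ for all $p \leq z$. Together they contain at most $q^2$ classes. Applying Lemma~\ref{lem:lattice} to each class proves \eqref{eq:claim} with $A_n'$ in place of $A_n$, and with error $O(qH^{1/2}) = O(H^{3/4})$.

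A point outside $\cE$ has $v_p(\Delta) \leq 1$ for every $p > z$. At such primes it is primitive and of type $\mathrm{I}_0$ or $\mathrm{I}_1$, so $k_p = 0$. Hence
\[
A_n \setminus \cE = A_n' \setminus \cE \qquad \text{for all } n.
\]
By disjointness, and since $0 \leq V \leq 1$, replacing every $A_n'$ by $A_n$ changes the left sum in \eqref{eq:claim} by at most $\#(\cE \cap B(H))$, and the right sum by at most $\mu(\cE)$. Lemma~\ref{lem:tail} now proves \eqref{eq:claim}.

It remains to divide by the size of the family. Let $P$ be the set of points of $U$ that are primitive at every prime. Then $\mu(P) = 1/\zeta(10)$ for $\cF$, and $\mu(P) = 1/(36\zeta^{(6)}(10))$ for $\cF_6$. We have $P \setminus \cE \subseteq \bigcup_n A_n \subseteq P$, and only $\cE$ depends on $H$. Letting $H \to \infty$ shows that $\sum_n \mu(A_n) = \mu(P)$. Taking $(\lambda_0,\lambda_1) = (0,497)$ in \eqref{eq:claim} counts every curve and makes every $V$ equal to $1$, so the family has
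\begin{equation}\label{eq:size}
4H^{5/6}\mu(P) + O\big(H^{5/6}/\log H\big)
\end{equation}
members. Divide \eqref{eq:claim} by \eqref{eq:size} and insert \eqref{eq:measure}. Up to $O(1/\log H)$, the two proportions are
\[
\zeta(10) \sum_{n \geq 1} V(n\lambda_0,n\lambda_1) \prod_p \rho(p,n)
\qquad \text{and} \qquad
\zeta^{(6)}(10) \sum_{n \geq 1} V(n\lambda_0,n\lambda_1) \prod_p \rho_6(p,n).
\]
These are the stated main terms, by the Euler products for $\zeta(2)$ and $\zeta^{(6)}(2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Every curve of the family with $(a,b) \in B(\lambda H/497)$ has $N \leq |\Delta| < \lambda H$, so \eqref{eq:size} gives the lower bound.

For the upper bound, the region $|\Delta| < 1$ in $\R^2$ has finite area, because its slice at $b$ has length $\ll \min(1,|b|^{-4/3})$. Scaling gives $V(0,n\lambda) \ll (n\lambda)^{5/6}$. Table~\ref{table:rho} gives $\rho(p,p^k) \ll p^{-k-1}$ for $k \geq 1$, so
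\[
\sum_{n \geq 1} n^{5/6} \prod_p \rho(p,n) \leq \prod_p \big(1 + O(p^{-7/6})\big) < \infty,
\]
and likewise for $\rho_6$. By Theorem~\ref{thm:main} with $(\lambda_0,\lambda_1) = (0,\lambda)$, the proportion is $\ll \lambda^{5/6} + 1/\log H \ll \lambda^{5/6}$.
\end{proof}

\end{document}
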